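\documentclass[12pt,twoside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\mc}{\mathcal}
\newcommand{\Id}{\mathrm{Id}}
\numberwithin{equation}{section}

\title[Invariant tori across resonance tongues]{Invariant tori across the resonance tongues of foliation preserving torus maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
He and de la Llave proved that a resonance of a foliation preserving torus map creates a finitely differentiable invariant torus, provided that the map is close to a rotation, the intrinsic frequency is Diophantine and the normal form is non-degenerate.

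We remove the three hypotheses at the cost of a small set of parameters. In every resonance tongue of a $C^2$ foliation preserving diffeomorphism, outside a set of upper box dimension at most $1/2$, there are normally hyperbolic invariant tori, as smooth as the map, which govern all the orbits. The exponent is optimal. For every Liouville foliation there are $C^\infty$ families, arbitrarily close to rotations, in which the parameters of the tongue without even a continuous resonant torus have upper box dimension $1/2$.

For small analytic perturbations and a Brjuno foliation, every parameter of the tongue has an analytic invariant torus. On the two-torus the Brjuno condition is necessary for this.
\end{abstract}

\keywords{Foliation preserving torus map, Phase locking, Resonance tongue, Invariant graph, Sard theorem, KAM, Brjuno condition.}
\subjclass[2020]{37C55, 37D10, 37E45}
\maketitle

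\section{Introduction}

By a theorem of Poincar\'e, an orientation preserving circle homeomorphism has a periodic orbit exactly when its rotation number is rational. The object created by a resonance is therefore present on the whole Arnold tongue, whatever the size of the nonlinearity.

For torus maps which move points along the leaves of an irrational linear foliation, the place of the periodic orbit is taken by an invariant torus of codimension one. These maps describe, for instance, cavities with a quasi-periodically moving wall \cite{PLV}. He and de la Llave \cite[Theorem 2.2]{HL} constructed a finitely differentiable invariant torus under three hypotheses: the perturbation is small, the intrinsic frequency of the resonance is Diophantine, and the leading resonant term of the normal form has a simple zero. Their proof covers a thin region of parameters issuing from the tip of the tongue.

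Here we ask how much of Poincar\'e's statement is true for these maps. The answer has three parts.
\begin{itemize}
\item With no smallness, arithmetic or non-degeneracy assumption, hyperbolic invariant tori as smooth as the map exist for all parameters of a tongue, except for a set of upper box dimension at most $1/2$ (Theorem \ref{global}).
\item The set of parameters of a tongue with no such torus, even a continuous one, can have upper box dimension $1/2$ for $C^\infty$ maps close to rotations (Theorem \ref{sharp}). So the literal analogue of Poincar\'e's theorem is false, and the exponent $1/2$ is optimal in every class $C^r$, $2\le r\le\infty$.
\item For small analytic perturbations, the Brjuno condition gives analytic tori on the whole closed tongue. It is also necessary in dimension two (Theorem \ref{kam}).
\end{itemize}
The second result has no counterpart for circle maps. There the bifurcation values in a tongue are critical values of a $C^r$ function of one variable, so their box dimension is at most $1/r$ \cite{Yom}.

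At a resonance our maps lift to quasi-periodically forced maps of the line, and the closest earlier work is in that setting. Bjerkl\"ov and J\"ager \cite{BJ} showed that mode-locking produces a trapping annulus. The annulus contains an invariant strip \cite{JS}, which need not be a curve. Discontinuous invariant graphs occur in the examples of Johnson \cite{Joh} and Herman \cite{Her}, and in non-smooth saddle-node bifurcations \cite{Fuh}. Delshams and Ortega \cite{DO} found invariant curves on a closed interval of parameters without non-degeneracy, for small $C^3$ perturbations and one frequency of constant type. Degenerate resonances of forced oscillators with Brjuno frequencies are treated in \cite{CG}.

\subsection{The maps}
Let $d\ge2$ and $\TT^d=\RR^d/\ZZ^d$. Fix $\Omega\in\RR^d$ with $m\cdot\Omega\ne0$ for all $m\in\ZZ^d\setminus\{0\}$, and write $\partial_\Omega=\Omega\cdot\nabla$. We consider the family
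\begin{equation}\label{family}
F_\alpha(x)=x+(\alpha+f(x))\Omega,\qquad f\in C^2(\TT^d,\RR),\quad 1+\partial_\Omega f>0.
\end{equation}
The inequality says that $F_\alpha$ is a diffeomorphism. Our $f$ is the function $\varepsilon f_\varepsilon$ of \cite{HL}. We set
\[
A_1=\max(1+\partial_\Omega f)\ge1,\qquad A_2=\max\frac{|\partial_\Omega^2f|}{1+\partial_\Omega f}.
\]

\subsection{Resonances and their tongues}
Throughout, $\alpha_0\neq0$ is \emph{resonant}: the group $\{m\in\ZZ^d: m\cdot\alpha_0\Omega\in\ZZ\}$ is not trivial. The map $m\mapsto m\cdot\alpha_0\Omega$ embeds this group in $\ZZ$, so it equals $\ZZ k$ for some $k$. We put
\[
\Theta=\{x\in\TT^d: k\cdot x=0 \bmod 1\},\qquad \omega=\alpha_0\Omega,\qquad \ell=|k\cdot\Omega|^{-1}.
\]
If $k=qk_0$ with $k_0$ primitive and $q\ge1$, then $\Theta$ consists of $q$ parallel tori of dimension $d-1$. The translation by $\omega$ is minimal and uniquely ergodic on $\Theta$. In \cite{HL} one has $q=1$, and this translation is the rotation by the intrinsic frequency.

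Define $\varphi_n^\alpha:\TT^d\to\RR$ through the lift, by $F_\alpha^n(x)=x+(n\alpha_0+\varphi_n^\alpha(x))\Omega$. The \emph{tongue} of $\alpha_0$ is
\[
I=\{\alpha:\ \min\varphi_n^\alpha\le0\le\max\varphi_n^\alpha\ \text{ for all }n\ge1\}.
\]
This is the usual description of a level set of the rotation number; see \cite{Kwa} for the rotation theory of \eqref{family}. The complement of $I$ consists of two disjoint open half-lines, so $I$ is a compact interval, possibly a point.

\begin{definition}
Let $\Psi(N)=\max\{|m\cdot\Omega|^{-1}:m\in\ZZ^d,\ 0<|m|\le N\}$. We call $\Omega$ \emph{Brjuno} if $\sum_n2^{-n}\log\Psi(2^n)<\infty$, and \emph{Liouville} if $\Psi$ is not bounded by any polynomial.
\end{definition}

\subsection{Preliminaries}
The map $\mathfrak p(\theta,t)=\theta+t\Omega$ is a covering $\Theta\times\RR\to\TT^d$. Its deck group is generated by $D(\theta,t)=(\theta-\ell\Omega,t+\ell)$. With $\psi=f\circ\mathfrak p$ and $\lambda=\alpha-\alpha_0$, the map $F_\alpha$ lifts to
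\begin{equation}\label{skew}
G_\lambda(\theta,t)=(\theta+\omega,\ g_\theta(t)+\lambda),\qquad g_\theta(t)=t+\psi(\theta,t),
\end{equation}
which commutes with $D$. We have $0<g_\theta'\le A_1$ and $|(\log g_\theta')'|\le A_2$.

We write $Tu=u(\cdot+\omega)$, and $\langle u\rangle$ for the Haar average on $\Theta$. A \emph{solution} with parameter $\lambda$ is a bounded measurable function $u:\Theta\to\RR$ such that, almost everywhere,
\begin{equation}\label{inv}
u(\theta+\omega)=g_\theta(u(\theta))+\lambda .
\end{equation}
Its Lyapunov exponent is $L(u)=\langle\log g_\theta'(u(\theta))\rangle$. A continuous solution is called an \emph{invariant graph}. Its translates by $D$ are distinct minimal sets, hence disjoint. Thus $\theta\mapsto\theta+u(\theta)\Omega$ embeds $\Theta$ in $\TT^d$, and it conjugates the translation by $\omega$ to the restriction of $F_\alpha$.

\begin{definition}
A \emph{resonant torus} is the image under $\mathfrak p$ of an invariant graph $u$. It is \emph{attracting} if $L(u)<0$, \emph{repelling} if $L(u)>0$, and \emph{hyperbolic} in either case. We say that $F_\alpha$ is \emph{Morse--Smale} if it has a finite positive number of resonant tori, alternately attracting and repelling along the leaves, and every other orbit tends to an attracting torus in the future and to a repelling one in the past.
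\end{definition}

By unique ergodicity, a hyperbolic resonant torus is uniformly normally hyperbolic. If $G_\lambda$ has a bounded orbit, then $\alpha_0+\lambda\in I$. In particular there are no resonant tori outside the tongue.

\subsection{Organization of the paper}
Section \ref{sec global} proves the upper bound on the exceptional parameters. Section \ref{sec sharp} constructs the examples which attain it. Section \ref{sec kam} treats small analytic perturbations. Notation introduced in one of these sections is local to it.

\section{Phase locking without perturbation theory}\label{sec global}

The solutions of \eqref{inv}, for all parameters together, turn out to be ordered by their averages. The parameter is thus a function of the average. We show that this function is quadratically flat wherever hyperbolicity fails, and conclude as in Sard's theorem.

\begin{theorem}\label{global}
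Let $F_\alpha$ be given by \eqref{family}, let $\alpha_0$ be resonant, and let $E$ be the set of $\alpha\in I$ for which $F_\alpha$ is not Morse--Smale. Then any points $\alpha_1<\dots<\alpha_N$ of $E$ satisfy
\begin{equation}\label{gapsum}
\sum_{j=1}^{N-1}(\alpha_{j+1}-\alpha_j)^{1/2}\le\frac{(A_1A_2)^{1/2}}{|k\cdot\Omega|}.
\end{equation}
In particular, $E$ has upper box dimension at most $1/2$.

If $f$ is $C^r$, $r\in\{2,3,\dots,\infty\}$, or real analytic, then so is every hyperbolic resonant torus, together with the conjugacy of its dynamics to the translation by $\omega$.
\end{theorem}

\subsection{Comparison of solutions}

\begin{lemma}\label{key}
Let $u,v$ be solutions with parameters $\lambda_u,\lambda_v$. Then one of the relations $u<v$, $u=v$, $u>v$ holds almost everywhere. If $u<v$, $\delta=\langle v-u\rangle$ and $\Delta=\lambda_v-\lambda_u\neq0$, then
\begin{equation}\label{keyineq}
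|\Delta|\le A_1\delta\,\big(A_2\delta-\operatorname{sgn}(\Delta)L(u)\big).
\end{equation}
\end{lemma}

\noindent\textbf{Proof.}
If $\lambda_v\ge\lambda_u$, the sets $\{v>u\}$ and $\{v\ge u\}$ are forward invariant up to null sets. By ergodicity each has measure $0$ or $1$. This gives the first assertion.

Let $w=v-u>0$ and $a=(g_\theta(v)-g_\theta(u))/w$. Then
\[
Tw=aw+\Delta,\qquad 0<a\le A_1,\qquad |\langle\log a\rangle-L(u)|\le A_2\delta .
\]
For either sign of $\Delta$ the first relation gives $w\ge|\Delta|/A_1$. So $\log w$ is integrable and $\langle\log Tw\rangle=\langle\log w\rangle$. We now use $\log(1-x)\le-x$ and $\langle1/w\rangle\ge1/\delta$. If $\Delta>0$, then
\[
\langle\log a\rangle=\Big\langle\log\Big(1-\frac{\Delta}{Tw}\Big)\Big\rangle\le-\frac{\Delta}{\delta}.
\]
If $\Delta<0$, then
\[
-\langle\log a\rangle=\Big\langle\log\Big(1-\frac{|\Delta|}{aw}\Big)\Big\rangle\le-\frac{|\Delta|}{A_1\delta}.
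\]
In both cases \eqref{keyineq} follows.
\qed

\subsection{Minimal sets}
All minimal sets are understood to be compact. A minimal set $M$ of $G_\lambda$ projects onto $\Theta$. Its boundaries $u_M^-(\theta)=\min M_\theta$ and $u_M^+(\theta)=\max M_\theta$ are semicontinuous and satisfy \eqref{inv}. The closure of the graph of $u_M^+$ is invariant, so it is $M$. Hence $M_\theta$ is a single point at every continuity point of $u_M^+$, that is, on a residual set. This pinching property is well known, see \cite{JS}. We put $c(M)=\langle u_M^-\rangle$, so that $c(DM)=c(M)+\ell$.

\begin{lemma}\label{separate}
Let $M,M'$ be minimal sets of $G_\lambda,G_{\lambda'}$, with $(M,\lambda)\ne(M',\lambda')$. Then $u_M^+<u_{M'}^-$ almost everywhere, or $u_{M'}^+<u_M^-$ almost everywhere.
\end{lemma}

\noindent\textbf{Proof.}
Take $\theta$ at which both fibers are single points. If the points coincide, then $\lambda\neq\lambda'$ by minimality, and the fibers over $\theta+\omega$ are distinct points. We may therefore suppose that $M_\theta$ lies strictly below $M'_\theta$. By compactness $u_M^+<u_{M'}^-$ near $\theta$, and Lemma \ref{key} applies.
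\qed

\begin{lemma}\label{exist}
If $I$ is not a point, then $G_\lambda$ has a minimal set whenever $\alpha_0+\lambda\in I$.
\end{lemma}

\noindent\textbf{Proof.}
We adapt the comparison argument of \cite{BJ}. Let $\alpha<\alpha'$. There is $\eta>0$ such that $\alpha'+f(x'+t\Omega)\ge\alpha+f(x+t\Omega)$ for all $t$ when $|x-x'|<\eta$. For such points, monotonicity along the leaves gives $\varphi_n^{\alpha'}(x')\ge\varphi_n^\alpha(x)$.

The linear flow is minimal. So there is $C$ such that, for all $x,y$, some $x'=y-t\Omega$ with $0\le t\le C$ is $\eta$-close to $x$. By monotonicity again, $\varphi_n^{\alpha'}(y)\ge\varphi_n^{\alpha'}(x')-t$. Therefore
\[
\max\varphi_n^\alpha\le\min\varphi_n^{\alpha'}+C\qquad\text{for all }n.
\]
For $\alpha$ interior to $I$, comparison with the two endpoints shows that $\varphi_n^\alpha$ is bounded uniformly in $n$. The forward orbits of $G_\lambda$ are then bounded, and there is a minimal set.

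Now let interior parameters tend to an endpoint, and choose minimal sets $M_n$ for them with $c(M_n)\in[0,\ell)$. By Lemma \ref{separate}, they lie almost everywhere between two translates of one fixed minimal set. Since every orbit in $M_n$ is dense in $M_n$, they are uniformly bounded. A Hausdorff limit is a compact invariant set for the endpoint.
\qed

\medskip
Call a minimal set $M$ \emph{hyperbolic} if $L(u)<0$ for all solutions $u$ of the same parameter with graph in $M$, or if $L(u)>0$ for all of them. The next lemma combines known arguments: see \cite{Fur} for the ergodic measures, \cite{SS} for the uniform contraction, and \cite{HaL} for the regularity of hyperbolic tori over a translation.

\begin{lemma}\label{hyp}
Let $M$ be a hyperbolic minimal set of $G_\lambda$.
\begin{enumerate}[(i)]
\item $M$ is an invariant graph. Any compact invariant set which contains $M$ and has a one-point fiber equals $M$.
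\item The graph is as regular as $f$, and has a continuous continuation to all parameters near $\lambda$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.}
Suppose that the exponents are negative; otherwise reverse time. An ergodic measure $\nu$ on $M$ projects to Haar measure. If $\nu_\theta$ are its conditional measures, the function $\nu_\theta((-\infty,t])$ is invariant, hence constant $\nu$-almost everywhere. This forces $\nu_\theta$ to be a point mass, so $\nu$ is carried by a solution. Thus $\log g_\theta'$ has negative integral for every invariant measure on $M$. Consequently there are $n,\eta>0$ such that the fiber derivative of $G_\lambda^n$ is less than $1/2$ within distance $\eta$ of $M$.

Let $M'\supset M$ be compact and invariant, with a one-point fiber. Over an open set $U$ its fibers have diameter less than $\eta$, and their forward images shrink exponentially and uniformly. Every backward orbit in $\Theta$ visits $U$ infinitely often. So all the fibers of $M'$ are points. This applies to $M'=M$ too, and proves (i).

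Let $u$ be the graph. For $\tau\in\RR^d$ with $k\cdot\tau=0$, consider the following equation for $w\in C^0(\Theta)$:
\[
Tw-w-f(\,\cdot+\tau+w\Omega)-\lambda'=0.
\]
The left side is a $C^r$ (respectively analytic) function of $(w,\tau,\lambda')$. Its derivative in $w$ at $(u,0,\lambda)$ is $T-g_\theta'(u)$, which is inverted by a Neumann series. The implicit function theorem gives a locally unique solution $w(\tau,\lambda')$, with the same regularity in $(\tau,\lambda')$. By uniqueness $w(\tau,\lambda)=u(\cdot+\tau)$. Evaluating at a point gives the regularity of $u$.
\qed

\begin{lemma}\label{ms}
If $G_\lambda$ has a minimal set and all its minimal sets are hyperbolic, then $F_{\alpha_0+\lambda}$ is Morse--Smale.
\end{lemma}

\noindent\textbf{Proof.}
The minimal sets are disjoint ordered graphs. Suppose that infinitely many lie between one of them and its translate by $D$. A Hausdorff limit of distinct ones contains a hyperbolic graph, so they meet its forward or backward basin. This is impossible for an invariant graph other than that one. Hence there are finitely many resonant tori.

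Let $u<v$ be consecutive graphs, and suppose that $u$ is attracting; otherwise reverse time. The complement of the basin of $u$ in the closed strip between them is a compact invariant set, with fibers $[b(\theta),v(\theta)]$. The closure of the graph of the semicontinuous function $b$ contains a minimal set, which must be the graph of $v$. So $b=v$ at the continuity points of $b$, and then everywhere by Lemma \ref{hyp}(i). Thus the whole open strip is attracted to $u$, and $v$ must be repelling. The same argument for $G_\lambda^{-1}$ gives the convergence to $v$ in the past.
\qed

\subsection{The exceptional parameters}\

\medskip
\noindent\textbf{Proof of Theorem \ref{global}.}
The regularity is given by Lemma \ref{hyp}. For \eqref{gapsum} we may assume $N\ge2$. By Lemmas \ref{exist} and \ref{ms}, each $\alpha_j$ has a minimal set which is not hyperbolic. Translate these sets by powers of $D$ and list them as $M_1,\dots,M_N$, with
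\[
0\le c(M_1)<\dots<c(M_N)<\ell .
\]
Let $\lambda_1,\dots,\lambda_N$ be their parameters. Since $M_j$ is not hyperbolic, it contains a solution $u$ with $(\lambda_{j+1}-\lambda_j)L(u)\ge0$. By Lemma \ref{separate}, $u^-_{M_j}\le u<u^-_{M_{j+1}}$. Hence \eqref{keyineq} gives
\[
|\lambda_{j+1}-\lambda_j|\le A_1A_2\big(c(M_{j+1})-c(M_j)\big)^2,
\]
and so $\sum_j|\lambda_{j+1}-\lambda_j|^{1/2}\le\ell(A_1A_2)^{1/2}$.

It remains to put the parameters in increasing order. If $p$ of the gaps $\alpha_{j+1}-\alpha_j$ exceed a number $x$, they split the parameters into $p+1$ groups. Any enumeration then has at least $p$ jumps exceeding $x$. Integrating against $d(x^{1/2})$ shows that the increasing order gives the smallest sum, which proves \eqref{gapsum}. Finally, \eqref{gapsum} bounds the cardinality of a $\delta$-separated subset of $E$ by $1+C\delta^{-1/2}$.
\qed

\begin{remark}
The endpoints of $I$ belong to $E$, because hyperbolic tori persist. Hence every tongue has length at most $A_1A_2|k\cdot\Omega|^{-2}$. Note also that the torus of \cite[Theorem 2.2]{HL} is a hyperbolic resonant torus. It therefore loses no derivatives, and it is analytic when the map is.
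\end{remark}

\begin{remark}
Tongues open without any arithmetic condition. Let $\bar\psi(t)=\langle\psi(\cdot,t)\rangle$. The function $\psi(\cdot,t)-\bar\psi(t)$ is a uniform limit of coboundaries $Tw-w$. For the perturbation $\varepsilon f$, the graph of $t+\varepsilon w$ is thus displaced vertically by $\lambda+\varepsilon\bar\psi(t)$, up to an arbitrarily small multiple of $\varepsilon$. If one graph moves up and another moves down, their translates bound all forward orbits. So the tongue has length at least $\varepsilon(\max\bar\psi-\min\bar\psi)-o(\varepsilon)$.
\end{remark}

\section{Parameters without invariant tori}\label{sec sharp}

We now show that the exponent $1/2$ cannot be lowered, even if we assume more smoothness and ask only for one continuous torus.

\begin{theorem}\label{sharp}
Let $\Omega$ be Liouville and let $\alpha_0$ be resonant. Every neighborhood of $0$ in $C^\infty(\TT^d,\RR)$ contains a function $f$ for which
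\[
\{\alpha\in\operatorname{int}I:\ F_\alpha\text{ has no resonant torus}\}
\]
has upper box dimension $1/2$.
\end{theorem}

Until the last subsection we work with skew products \eqref{skew} which need not commute with $D$. A \emph{neutral annulus} is a set $\{(\theta,U(\theta,s)):|s|\le s_0\}$, where $s_0>0$, $U$ is $C^\infty$, $\partial_sU>0$, and each $U(\cdot,s)$ is an invariant graph for the given parameter. We call it \emph{attracting} if the forward images of every bounded set converge to it uniformly.

The plan is to create about $\mu^{-1}$ such annuli, at parameters about $\mu^2$ apart, and then to destroy their invariant graphs. We often use the following fact. If a continuous graph $\gamma$ is mapped strictly below itself, then every invariant graph $u$ lies strictly on one side of $\gamma$. Indeed, $\{u\le\gamma\}$ is closed and forward invariant. The same holds if $\gamma$ is mapped strictly above itself.

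\subsection{Destruction of a neutral annulus}
We insert a smooth version of Johnson's example \cite{Joh}, built by the method of Anosov and Katok \cite{AK}.

\begin{lemma}\label{destroy}
Let $\Omega$ be Liouville, and let the $C^\infty$ map $G_\lambda$ have an attracting neutral annulus. There is an arbitrarily $C^\infty$-small change of $g$, supported in any given neighborhood of the annulus, after which $G_\lambda$ has no invariant graph.
\end{lemma}

\noindent\textbf{Proof.}
Fix a smooth loop $h_x$, $x\in\TT$, of increasing affine maps sending $[-1,1]$ into itself, with $h_0=\Id$ and $h_{\pm1/4}([-1,1])=\pm[1/3,1]$. For $m_1,m_2,\ldots\in\ZZ^d$ put
\[
H^n_\theta=h_{m_1\cdot\theta}\circ\dots\circ h_{m_n\cdot\theta},\qquad
Y^n_\theta=H^n_{\theta+\omega}\circ(H^n_\theta)^{-1},\qquad S^n_\theta=H^n_\theta([-1,1]).
\]
The strips $S^n$ are nested, and $S^n$ is invariant under the skew product with fiber maps $Y^n$. The coefficients of $Y^n-Y^{n-1}$ have $C^j$ norm at most $C|m_n|^j|m_n\cdot\Omega|$, where $C$ depends only on $j$ and on the earlier choices. Since $\Omega$ is Liouville, we can make $Y^n$ converge in $C^\infty$ to a family $Y$ of affine maps, as close to $\Id$ as we wish. The strip $S=\bigcap S^n$ is invariant under the limit skew product.

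As $m_n\cdot\Omega\to0$, the distance from $m_n$ to $\RR k$ tends to infinity. So $m_n\cdot\theta$ takes all values on each ball of $\Theta$ of any prescribed radius. We can therefore also arrange that:
\begin{itemize}
\item $\min_\theta|S^n_\theta|\le\frac12\min_\theta|S^{n-1}_\theta|$ and $\max_\theta|S^n_\theta|>1$;
\item two fibers of $S^n$, over points at distance less than $1/n$, are intervals at distance at least $1/4$ from each other.
\end{itemize}
For the last property, take $m_n\cdot\theta=\pm1/4$ near a long fiber of $S^{n-1}$. Writing $S_\theta=[a^-(\theta),a^+(\theta)]$, we conclude that $S$ contains no continuous graph, and that the upper semicontinuous function $b=a^+-a^-$ has $\inf b=0$ and $\max b\ge1$.

Choose a smooth fiber coordinate $s$ near the annulus in which the annulus is $|s|\le3$ and the map on it is $(\theta+\omega,s)$. Let $\chi$ be a small smooth odd function, positive on $(1,3+\eta)$ and zero elsewhere on $[0,\infty)$. Let $\widetilde Y$ be a cutoff of $Y$, equal to $Y$ for $|s|\le2$ and to $\Id$ for $|s|\ge3$. Precompose the map with $\widetilde Y_\theta\circ(\Id-\chi)$. If $Y$ is close enough to $\Id$, this change moves every level $2\le|s|\le3$ strictly inward, and moves no point with $|s|\ge3$ outward.

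Suppose that the new map has an invariant graph $u$. If $u$ were above the annulus, the orbits of the old map starting on $u$ would stay on or above $u$, contrary to attraction. Likewise $u$ is not below the annulus. Hence $u$ lies in $|s|<2$.

The graph is minimal and is not contained in $S$, so it lies on one side of $S$, say above. The function $w=u-a^+$ has a positive lower bound. We have $Tw\le Y_\theta'w$ and $Tb=Y_\theta'b$, so $b/w$ does not decrease along orbits. Then $b$ has a positive lower bound on a dense forward orbit, and by semicontinuity everywhere. This contradicts $\inf b=0$.
\qed

\subsection{A cluster of neutral annuli}

\begin{lemma}\label{cluster}
For every integer $r\ge2$ there are $b\in(0,1/4)$ and $C>0$ with the following property. For small $\mu>0$ put
\[
\epsilon=\mu^{1/r^3},\qquad\kappa=\epsilon^r,\qquad\sigma=\kappa^2\mu .
\]
There is a $C^\infty$ family $g_\vartheta$, $\vartheta\in\TT$, of diffeomorphisms of $\RR$, with $\|g-\Id\|_{C^r(\TT\times\RR)}\le C\epsilon$ and $g_\vartheta(t)=t\mp2\sigma$ for $\pm t\ge5$, such that the maps $(\vartheta,t)\mapsto(\vartheta+\mu,g_\vartheta(t)+\lambda)$ satisfy:
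\begin{enumerate}[(a)]
\item For each $\xi\in\mu\ZZ$ with $|\xi|\le b/2$, the map with $\lambda=\sigma\xi$ has an attracting neutral annulus. These annuli are disjoint and lie in $|t|<5$.
\item For $|\lambda|>2\sigma$ there is no bounded orbit. This survives any change of $g$, through diffeomorphisms, of size at most $\mu^2$ and supported near the annuli.
\end{enumerate}
\end{lemma}

We need a return map which oscillates on the scale $\mu$, although $g$ is small in $C^r$. To get it we move a magnifying glass along the fiber. A smooth change made under the glass leaves behind a pattern with period of order $\mu$. The pattern is a form of Mather's invariant \cite{Mat}. Suitable combinations of patterns will cancel a weak contraction near every point of $\mu\ZZ\cap[-b,b]$.

\medskip
\noindent\textbf{Proof.}
Constants depend on $r$ and not on $\mu$. For functions of the variables $\xi,x,\phi,s$ introduced below, $O(\cdot)$ and $o(\cdot)$ refer to every fixed $C^j$ norm as $\mu\to0$, unless a norm is specified. We call an operator $\mc N$ \emph{$\delta$-Lipschitz} if for each $j$ there is $j'$ such that $\|\mc N(w)-\mc N(w')\|_{C^j}\le C\delta\|w-w'\|_{C^{j'}}$ on bounded sets of $C^{j'}$.

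\medskip
\noindent\emph{Step 1: the map.}
Let $\zeta=\zeta_0^r$, where $\zeta_0$ is smooth and even, equals $1$ on $[0,1]$, lies in $(0,1)$ on $(1,2)$, and vanishes on $[2,\infty)$. Put $X=\mu+\epsilon\zeta$ and define $h$ by
\[
\mu h'=X(h),\qquad h(0)=0 .
\]
Then $h'\ge1$, and $h'=1$ outside $[-\delta_\mu,\delta_\mu]$, where $\delta_\mu=\int_0^2\mu/X\to0$ by dominated convergence. Also $h(\mu y)=(\mu+\epsilon)y$ for $|y|\le(\mu+\epsilon)^{-1}$.

Step 3 specifies non-zero integers $n_1,\dots,n_p$ depending only on $r$, alternately positive and negative, with $p$ even. For $b$ small we can fix a smooth $z:\TT\to[-1,1]$ and disjoint intervals $W_1<\dots<W_p$ in $(0,1)$, centered at points $\vartheta_i$, such that
\[
z=-1\text{ near }0,\qquad \{|z|\le3b\}=\bigcup W_i,\qquad z(\vartheta)=\frac{\vartheta-\vartheta_i}{n_i}\text{ on }W_i .
\]
We call $W_i$ the $i$-th \emph{pass}. The magnifying glass is
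\[
H_\vartheta(c)=z(\vartheta)+h(c-z(\vartheta)).
\]

To each pass we attach a smooth function $\eta_i(\xi,x)=O(\kappa)$, which is $1$-periodic in $x$ and supported in $|\xi|<2b$. Fix a smooth $\beta:\RR\to[0,1]$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$. Let $\Phi_{i,\xi}$ be the time-one map of the vector field $n_i\beta(x)\eta_i(\xi,x-\vartheta_i/\mu)\partial_x$. For $\vartheta\in W_i$ we define the \emph{kick} $K_\vartheta$, in the coordinate $x=n_i(c-z(\vartheta))/\mu$, by
\begin{equation}\label{kick}
x\longmapsto\Phi_{i,z(\vartheta)}\big(\Phi_{i,z(\vartheta)}^{-1}(x)-1\big)+1 .
\end{equation}
It is $\Id+O(\kappa)$, and it is the identity if $|x|\ge4$ or $|z(\vartheta)|\ge2b$. Outside the passes, $K_\vartheta=\Id$ for now. Finally, let $\varrho$ be smooth and non-decreasing, with $\varrho(c)=c$ for $|c|\le1$ and $\varrho(c)=\pm2$ for $\pm c\ge3$. We set
\[
g_\vartheta=(H_{\vartheta+\mu}-\sigma\varrho)\circ K_\vartheta\circ H_\vartheta^{-1}.
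\]

This equals $t\mp2\sigma$ for $\pm t\ge5$. The $C^r$ bound follows from three estimates in the variables $(\vartheta,t)$.
\begin{itemize}
\item $H_{\vartheta+\mu}H_\vartheta^{-1}(t)-z(\vartheta+\mu)$ is the image of $t-z(\vartheta)$ under the flow of $X$ at the time $(z(\vartheta)-z(\vartheta+\mu))/\mu$. This time is bounded in $C^r$. So $\|H_{\vartheta+\mu}H_\vartheta^{-1}-\Id\|_{C^r}\le C\epsilon$.
\item On the support of a kick, $t-z(\vartheta)=(\mu+\epsilon)x/n_i$. So $\|H_\vartheta K_\vartheta H_\vartheta^{-1}-\Id\|_{C^r}\le C\kappa\epsilon^{1-r}=C\epsilon$.
\item For $1\le j\le r$ we have $|\zeta^{(j)}|\le C\zeta^{1-j/r}$, hence $|X^{(j)}|\le CX\mu^{-j/r}$ and $|(\mu/X)^{(j)}|\le C\mu^{-j/r}$. Since $(h^{-1})'=\mu/X$, we get $\|\sigma\varrho\circ H_\vartheta^{-1}\|_{C^r}\le C\sigma/\mu=C\kappa^2$.
\end{itemize}

In the coordinate $c=H_\vartheta^{-1}(t)$, one step of the dynamics is the kick followed by the \emph{drift}
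\begin{equation}\label{drift}
c\mapsto c+eQ,\qquad e=\lambda-\sigma\varrho(c),\qquad Q=\int_0^1\frac{\mu}{X}\big(h(c-z(\vartheta+\mu))+ve\big)\,dv .
\end{equation}
Here $0<Q\le1$, and $Q=1$ if $|c-z(\vartheta+\mu)|\ge\delta_\mu+|e|$.

\medskip
\noindent\emph{Step 2: the return map.}
Let $\xi\in\mu\ZZ$, $|\xi|\le2b$, and $\lambda=\sigma\xi$. Write $c=\xi+\mu s$ with $|s|\le4$, and $\tau=\vartheta/\mu$. We follow an orbit during one turn of $\vartheta$, so that $\tau\in\phi+\ZZ$ for a fixed phase $\phi$.

Put $\tau_i=(\vartheta_i+n_i\xi)/\mu$. In the $i$-th pass use the time $\tau'=\tau-\tau_i$. It runs through $\phi-\vartheta_i/\mu+\ZZ$, and
\begin{equation}\label{local}
\begin{gathered}
x=n_is-\tau',\qquad z(\vartheta)=\xi+\mu\tau'/n_i,\qquad e=-\sigma\mu s,\\
c-z(\vartheta+\mu)=\mu y,\qquad y=s-(\tau'+1)/n_i .
\end{gathered}
\end{equation}
Let $\Lambda^a$ denote multiplication by $(1-\sigma)^a$. Every step equals $\Lambda$, except for the $o(1/\mu)$ steps of each pass with $|\tau'|\le C(1+\delta_\mu/\mu)$. Choose times $\tau'_-$ and $\tau'_+$ before and after those steps, and put
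\[
\Pi_i=\Lambda^{-\tau'_+}\circ(\text{evolution from }\tau'_-\text{ to }\tau'_+)\circ\Lambda^{\tau'_-}.
\]
This does not depend on the choice, so it is $1$-periodic in $\phi$. By \eqref{local}, $\xi$ enters only through the first argument of $\eta_i$. We use these formulas to define $\Pi_i$ for \emph{all real} $|\xi|\le2b$, and set
\[
\mc R(\xi,\phi,\cdot)=\Lambda^{1/\mu-\tau_p}\circ\Pi_p\circ\Lambda^{\tau_p-\tau_{p-1}}\circ\dots\circ\Pi_1\circ\Lambda^{\tau_1}\qquad\text{on }|s|\le3 .
\]
For $\xi\in\mu\ZZ$, the quantity $\tilde s=\Lambda^{-\vartheta/\mu}s$ is conserved while $\vartheta$ is near $0$, and $\mc R$ gives its value one turn later.

All derivatives of $Q$ in $(y,s)$ are bounded uniformly in $\mu$. Indeed, $|(\mu/X)^{(j)}|\le C_jX^{-j}$. On the other hand, every derivative of positive order of $h(\mu y)-v\sigma\mu s$ is bounded by a multiple of the value of $X$ at that point. The bound follows from the chain rule.

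Each drift is thus $\Id+O(\sigma)$ in the variable $s$, and a composition of $n\le C/\mu$ drifts is $\Id+O(n\sigma)$. Since $\Lambda^{a/\mu}$ is multiplication by $1-\kappa^2a+O(\kappa^4)$, we obtain
\[
\mc R=s-\kappa^2s+o(\kappa^2)\qquad\text{when all the }\eta_i\text{ vanish.}
\]

Next, suppress the drifts and replace $z(\vartheta)$ by $\xi$ in the subscripts of \eqref{kick}. During a pass we then have $x_{n+1}=\Phi_{i,\xi}(\Phi_{i,\xi}^{-1}(x_n)-1)$, so $x_n=\Phi_{i,\xi}(x_0-n)$. The whole pass acts on $s$ exactly as the time-one map of
\[
\eta_i(\xi,n_is-\phi)\,\partial_s .
\]
Let $\mc R^0$ be the composition of these $p$ maps.

For $\phi\in[0,1]$ and $|s|\le3$, only kicks with $|\tau'|\le C$ act. So $\mc R$ is a composition of a bounded number of kicks and of maps $\Id+O(\kappa^2)$ which do not depend on $\eta$. Interpolate linearly between the latter maps and $\Id$, and between the shifts $\mu\tau'/n_i=O(\kappa^2)$ and $0$. This joins $\mc R$ to $\mc R^0$. By the chain rule, the mixed derivative with respect to $\eta$ and the interpolation parameter is $O(\kappa^2)$, with a bounded loss of derivatives. Therefore
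\begin{equation}\label{return}
\mc R=\mc R^0-\kappa^2s+\mc E(\eta),\qquad \mc E(0)=o(\kappa^2),\qquad \mc E\text{ is $\kappa^2$-Lipschitz.}
\end{equation}

\medskip
\noindent\emph{Step 3: choice of the kicks.}
The unknown $w$ consists of real functions $w_n(\xi,x)$, $1\le n\le2r+1$, which are $1$-periodic in $x$, and complex functions $b_l(\xi)$, $1\le l\le r$. The upward passes $(n_i,\eta_i)$ are the following.
\begin{itemize}
\item For each $n$, one pass $(n,\kappa^2w_n)$.
\item For each $l$, two blocks of four passes
\[
(1,\kappa U),\quad(l+1,\kappa V),\quad(1,-\kappa U),\quad(l+1,-\kappa V).
\]
In the first block $U=\operatorname{Re}(b_le^{-2\pi ix})$ and $V=\cos2\pi x$. In the second, $U=\operatorname{Im}(b_le^{-2\pi ix})$ and $V=-\sin2\pi x$.
\end{itemize}
Each upward pass is followed by an idle pass $(-1,0)$.

A block is a commutator of flows. It moves $s$ by $\kappa^2(U\partial_sV-V\partial_sU)+O(\kappa^3)$, where $U$ is evaluated at $s-\phi$ and $V$ at $(l+1)s-\phi$. The phase $\phi$ cancels in the sum of the two blocks. Taylor's formula in $\kappa$ and \eqref{return} now give
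\[
\mc R=s+\kappa^2\big(-s+\mc Lw+\mc N(w)\big),
\]
where $\mc N$ is $\kappa$-Lipschitz, $\mc N(w)=o(1)$ for bounded $w$, and
\[
\mc Lw=\sum_{n=1}^{2r+1}w_n(\xi,ns-\phi)+\sum_{l=1}^r\operatorname{Re}\big(2\pi i(l+2)b_l(\xi)e^{2\pi ils}\big).
\]

Let $J$ take a function of $(\xi,\phi,s)$ to its derivatives in $s$ at $s=0$, of orders $0,\dots,2r$. Then $J\mc L$ has a right inverse $\mc S$, which acts for each $\xi$ separately and is bounded in every $C^j$. To construct it, first match the $\phi$-averages of the data by the unique trigonometric polynomial in $s$ of degree at most $r$ with that jet. Its constant term goes into $w_1$. The parts $e_j$ with zero average give the equations
\[
\sum_{n=1}^{2r+1}n^j\,\partial_x^jw_n(\xi,-\phi)=e_j(\xi,\phi),\qquad 0\le j\le2r .
\]
They are solved by taking $j$ periodic primitives and inverting a Vandermonde matrix. By the uniqueness of the trigonometric polynomial,
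\begin{equation}\label{flat}
s-\mc L\mc SJ(s)=C_r\int_0^s\sin^{2r}(\pi v)\,dv,\qquad C_r>0 .
\end{equation}

Let $\chi(\xi)$ be a cutoff equal to $1$ on $[-b,b]$ and supported in $(-2b,2b)$. Define
\[
w^0=\chi\,\mc SJ(s),\qquad w^{j+1}=\chi\,\mc SJ\big(s-\mc N(w^j)\big).
\]
For each fixed $j$ we have $w^j-w^0=o(1)$ and $w^{j+1}-w^j=O(\kappa^j)$. We stop at $j=r^2(r+1)$, so the loss of derivatives is harmless, and take $w=w^j$. For $|\xi|\le b$,
\[
J(\mc R-s)=\kappa^2J\big(\mc N(w^j)-\mc N(w^{j-1})\big)=O(\mu^{r+1}).
\]
Together with \eqref{flat}, this yields
\[
\mc R=s-\kappa^2a(\xi,\phi,s)\,s^{2r+1}+P(\xi,\phi,s)\qquad(|\xi|\le b,\ |s|\le3),
\]
with $a=O(1)$, $a\ge1/C$ and $P=O(\mu^{r+1})$.

\medskip
\noindent\emph{Step 4: the annuli.}
The remaining error is small enough to be removed separately for each $\xi\in\mu\ZZ\cap[-b,b]$. Put
\[
\widetilde{\mc R}=s-\kappa^2\big(1-\zeta(s/\mu)\big)a\,s^{2r+1}+\big(1-\zeta(8s)\big)P .
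\]
The maps $\Gamma_\phi=\mc R(\xi,\phi,\cdot)^{-1}\circ\widetilde{\mc R}(\xi,\phi,\cdot)$ are the identity for $|s|\ge1/4$, and $\|\Gamma-\Id\|_{C^r}\le C\mu^{r+1}$. Let
\[
Z_\tau=\Id+(1-\beta(\tau-3))(\Gamma_\tau-\Id).
\]
For $\vartheta$ near $0$ we add to $K_\vartheta$ the kick $\tilde s\mapsto Z_{\tau+1}\circ Z_\tau^{-1}(\tilde s)$. It is supported in $1\le\tau\le4$, $|\tilde s|\le1/4$, so different $\xi$ have disjoint supports. Its accumulated effect on an orbit is $\Gamma_\phi$. In this region $H_\vartheta$ is a fixed translation, so $g$ changes by at most $C\mu^{1-r}\mu^{r+1}=C\mu^2$ in $C^r$.

Consider the return to the section $0\le\vartheta<\mu$ for $\lambda=\sigma\xi$. In the variable $\tilde s$ it equals $\widetilde{\mc R}$ for $|\tilde s|\le1/2$. For $|\tilde s|\le3$ it differs from $\widetilde{\mc R}$ by at most $C\mu^{r+1}$, because of the neighboring corrections. Therefore:
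\begin{enumerate}[(R1)]
\item it fixes every $\tilde s\in[-\mu,\mu]$;
\item it moves every $\tilde s$ with $\mu<|\tilde s|\le3$ strictly toward $0$;
\item it moves every $\tilde s$ with $1/2\le|\tilde s|\le3$ by at least $\kappa^2/C$.
\end{enumerate}
By (R1), the level sets of $\tilde s$ in $[-\mu,\mu]$, transported by the dynamics, close up after one turn. They form a neutral annulus. On it $|s|\le C\kappa$, so the annuli are disjoint.

\medskip
\noindent\emph{Step 5: attraction.}
Let $|\lambda|\le3\sigma$ and consider any orbit. During a pass, $x$ decreases by $1+O(\kappa)$ at each step. So in one turn the kicks change $c$ by at most $C\mu$, and they act only where $|c|\le3b$. The drifts change $c$ by at most $C\kappa^2$. Moreover $Q=1$ for at least $1/(C\mu)$ steps, because $z=-1$ on one interval and $z\ge0$ on another. By \eqref{drift} we obtain:
\begin{enumerate}
\item[(R4)] if $|\lambda-\sigma\varrho(c)|\ge\sigma b/2$ at the start of a turn, then $c$ moves by at least $\kappa^2/C$, with the sign of $\lambda-\sigma\varrho(c)$.
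\end{enumerate}

If $2\sigma<|\lambda|\le3\sigma$, then (R4) applies for $|c|\le1$. A turn starting at $|c|\ge1$ has no kicks, and its drifts have the sign of $\lambda$, with $|e|\ge|\lambda|-2\sigma$. So all orbits escape, and by monotonicity the same holds for larger $|\lambda|$. A change of size $\mu^2$ near the annuli adds only $O(\mu)$ per turn. This proves (b).

Now let $\lambda=\sigma\xi$ with $|\xi|\le b/2$, and take a point of the section with $c\ge\xi+\mu$. If $c\ge b$, it moves down by (R4). Otherwise choose $\xi'\in\mu\ZZ\cap[\xi,b]$ with $1\le(c-\xi')/\mu<2$. For the parameter $\sigma\xi'$, (R3) shows that $c$ decreases by at least $\mu\kappa^2/C$, since $s$ and $\tilde s$ differ there by $O(\sigma)$. By monotonicity the same is true for $\lambda\le\sigma\xi'$. Points with $c\le\xi-\mu$ are treated in the same way. With (R2) and compactness, this gives uniform convergence of bounded sets to the annulus, and proves (a).
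\qed

\subsection{Assembling the clusters}\

\medskip
\noindent\textbf{Proof of Theorem \ref{sharp}.}
Fix $r$. Since $\Omega$ is Liouville, there is $m\in\ZZ^d$ such that $\mu=\alpha_0\,m\cdot\Omega$ is positive and $|m|^r\mu^{1/r^3}$ is as small as we wish. Substituting $\vartheta=m\cdot\theta$ in Lemma \ref{cluster} gives a skew product over $\Theta$, with $g$ arbitrarily close to $\Id$ in $C^r$.

Choose small disjoint neighborhoods $V_\xi$ of the annuli, and apply Lemma \ref{destroy} in each. If the changes are small enough, every invariant graph for $\lambda=\sigma\xi$ lies in $V_\xi$. Otherwise a limit would give a bounded full orbit of the unperturbed map outside its attracting annulus. So the changes do not interfere with each other. The resulting map has no invariant graph when
\begin{equation}\label{none}
|\lambda|>2\sigma\qquad\text{or}\qquad\lambda\in\sigma\mu\ZZ,\ |\lambda|\le\sigma b/2 .
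\end{equation}

Do this for all $r\ge r_0$, and add the index $r$ to $\mu,\sigma,b$. Take $\ell/8=t_{r_0}<t_{r_0+1}<\cdots$ converging to $3\ell/8$, and write $t_{r+1}-t_r=10\ell_r$. Conjugate the $r$-th map by the increasing affine map from $[-5,5]$ to $[t_r,t_{r+1}]$. Its displacement $\psi_r$ equals $e_r=2\ell_r\sigma_r$ for $t\le t_r$, and $-e_r$ for $t\ge t_{r+1}$. We can make $\|\psi_r\|_{C^r}$ as small as we like. Then, for large $r_0$, the sum $\psi=\sum\psi_r$ is smooth and as small as required. On $[t_r,t_{r+1}]$ it equals $\psi_r+d_r$, with $d_r$ constant.

Consider the parameters
\begin{equation}\label{bad}
\lambda=-d_r+\ell_r\sigma_r\xi,\qquad\xi\in\mu_r\ZZ,\quad|\xi|\le b_r/2 .
\end{equation}
On the levels $t=t_j$, the displacement $\lambda+\psi$ is independent of $\theta$ and decreasing in $j$. It is positive for $j\le r$ and negative for $j>r$. It is a non-zero constant on each of the half-lines $t\le\ell/8$ and $t\ge3\ell/8$. Hence an invariant graph would lie in a single interval $[t_j,t_{j+1}]$. This is excluded by \eqref{none}: directly if $j=r$, and because $|\lambda+d_j|>e_j$ if $j\ne r$.

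It remains to close up the fiber. With $g_\theta(t)=t+\psi(\theta,t)$, put
\[
\hat g_\theta(t)=-g^{-1}_{-\theta-\omega}(-t).
\]
If $u$ is an invariant graph of $\hat g+\lambda$, then $\lambda-u(-\theta)$ is an invariant graph of $g+\lambda$. So $\hat g+\lambda$ has none for the parameters \eqref{bad}. Let $e=\sum e_r$. Near $t=0$ both $g$ and $\hat g$ equal $t+e$. Also $g=t-e$ near $\ell/2$, and $\hat g=t-e$ near $-\ell/2$. Using $g$ on $[0,\ell/2]$ and $\hat g$ on $[-\ell/2,0]$ therefore defines a small function $f\in C^\infty(\TT^d)$.

The parameters \eqref{bad} satisfy $|\lambda|<e$. For such $\lambda$, the levels $t\in\ell\ZZ$ move up and the levels $t\in\ell/2+\ell\ZZ$ move down. Hence $\alpha_0+\lambda\in\operatorname{int}I$, and any invariant graph lies between two consecutive levels. So there is no resonant torus at the parameters \eqref{bad}.

For each $r$ there are at least $b_r/(2\mu_r)$ of these parameters, spaced by $\ell_r\mu_r^{2+2/r^2}$. If $\mu_r$ is small enough compared with $b_r$ and $\ell_r$, their union has upper box dimension at least $1/2$. The reverse inequality is Theorem \ref{global}.
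\qed

\begin{remark}
The construction uses cutoff functions and Liouville approximations. We do not know whether the exponent $1/2$ can be lowered for analytic $f$, for Diophantine $\Omega$, or for the Hausdorff dimension of $E$ when $f$ is $C^\infty$.
\end{remark}

\section{KAM theory on the whole tongue}\label{sec kam}

For small analytic perturbations an arithmetic condition restores Poincar\'e's statement. We combine R\"ussmann's translated curves \cite{Rus} with Moser's extra parameters \cite{Mos}. The existence part is the analogue of the result of \cite{DO}, for Brjuno vectors in any dimension. The finiteness comes from prescribing the normal multiplier, which makes the dependence on the average analytic.

\begin{theorem}\label{kam}
Let $\alpha_0$ be resonant and $\rho>0$. If $\Omega$ is Brjuno, there is $\varepsilon>0$ with the following property. If $f$ is real analytic and $|f|\le\varepsilon$ on $|\operatorname{Im}x|<\rho$, then $F_\alpha$ has a resonant torus if and only if $\alpha\in I$, and all resonant tori are analytic. Moreover, one of the following holds.
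\begin{enumerate}[(i)]
\item $I$ has positive length, $E$ is finite, and the number of resonant tori is bounded on $I$.
\item $I=\{\alpha\}$, and $F_\alpha$ is conjugate to $x\mapsto x+\alpha_0\Omega$ by an analytic foliation preserving map.
\end{enumerate}
If $d=2$ and $\Omega$ is not Brjuno, then for every $\varepsilon>0$ there is such an $f$ for which $\alpha_0\in I$ and $F_{\alpha_0}$ has no analytic resonant torus.
\end{theorem}

\subsection{The Newton step}
The characters of $\Theta$ are indexed by $m\in\ZZ^d/\ZZ k$. Let $|m|$ be the least $\ell^1$ norm of a representative. We use the Banach algebra norms $\|w\|_s=\sum|\hat w_m|e^{s|m|}$, and put
\[
\Psi_*(N)=\max_{0<|m|\le N}\operatorname{dist}(m\cdot\omega,\ZZ)^{-1}.
\]
With $n_0=k\cdot\omega\in\ZZ$ we have $m\cdot\omega-l=(n_0m-lk)\cdot\Omega/(k\cdot\Omega)$ for $l\in\ZZ$. Hence $\Psi_*(N)\le C\Psi(CN)$, and $\Psi_*$ satisfies the Brjuno condition too. In particular $\log\Psi_*(N)=o(N)$.

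Given $c$ and $\kappa\in[1/2,2]$, we look for $\mathbf x=(v,B,\lambda,\nu)$, with functions $v,B$ of averages $0,1$ and numbers $\lambda,\nu$, such that
\begin{equation}\label{system}
\begin{aligned}
e_1&:=Tv-\nu v-\psi(\cdot,c+v)-\lambda=0,\\
e_2&:=\kappa\,TB-\big(\nu+\psi_t(\cdot,c+v)\big)B=0 .
\end{aligned}
\end{equation}
We start from $\mathbf x_0=(0,1,0,\kappa)$ and work in the region
\[
|\operatorname{Im}c|\le\eta,\qquad\|\mathbf x-\mathbf x_0\|_s\le\eta,\qquad\rho/2\le s\le\rho,
\]
with $\eta$ small and fixed. The Fourier series of $f$ shows that $v\mapsto\psi(\cdot,c+v)$ is holomorphic there for the norm $\|\cdot\|_s$, and bounded by $C\varepsilon$ together with its first three derivatives.

Let $P_N$ be the truncation to $|m|\le N$. For a function $w$ put
\[
\tilde w=\sum_{0<|m|\le N}\frac{\hat w_m\,e^{2\pi im\cdot\theta}}{e^{2\pi im\cdot\omega}-\kappa},\qquad S_\kappa w=\tilde w-\langle B\tilde w\rangle .
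\]
Since $|e^{ix}-\kappa|\ge\sqrt\kappa\,|e^{ix}-1|$, we have, with $C$ independent of $N$ and $\kappa$,
\begin{equation}\label{cohom}
\|S_\kappa w\|_s\le C\Psi_*(N)\|w\|_s,\qquad\|\tilde w\|_0+\|S_\kappa w\|_0\le C\|w\|_s .
\end{equation}
Also $\langle BS_\kappa w\rangle=0$ and $(T-\kappa)S_\kappa w=P_Nw-\gamma_\kappa(w)$, where
\[
\gamma_\kappa(w)=\langle w\rangle+(1-\kappa)\langle(B-1)\tilde w\rangle .
\]

We correct $\mathbf x$ by $\Delta\mathbf x=(By_1,By_2,\Delta\lambda,\Delta\nu)$, where $y_1=S_\kappa w_1$, $y_2=S_1w_2$ and
\[
w_1=\frac{\Delta\lambda+v\Delta\nu-e_1}{TB},\qquad
w_2=\frac{B\Delta\nu+\psi_{tt}(\cdot,c+v)B^2y_1-e_2}{\kappa\,TB}.
\]
The numbers $\Delta\lambda,\Delta\nu$ are determined by $\gamma_\kappa(w_1)=0$ and $\kappa\langle w_2\rangle=0$. By the second bound in \eqref{cohom}, this linear system has matrix $\Id+O(\eta+\varepsilon)$ and right side $O(\|e\|_s)$. Thus $\|\Delta\mathbf x\|_s\le C\Psi_*(N)^2\|e\|_s$.

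Using $(\nu+\psi_t)B=\kappa\,TB-e_2$, we find that the new errors are
\[
e_2y_1-TB\,(\Id-P_N)w_1\qquad\text{and}\qquad e_2y_2-\kappa\,TB\,(\Id-P_N)w_2,
\]
up to Taylor remainders $O(\|\Delta\mathbf x\|_s^2)$. So for $s'<s$ the new error $e^+$ satisfies
\begin{equation}\label{step}
\|e^+\|_{s'}\le C\Psi_*(N)^4\|e\|_s\big(\|e\|_s+e^{-N(s-s')}\big).
\end{equation}

\subsection{Convergence and conclusion}
Let $C\ge1$ serve in the last two estimates, and put
\[
N_n=(3/2)^nN_0,\qquad a_n=n+\log\big(2C\Psi_*(N_n)^4\big),\qquad l_n=\sum_{j\ge n}2^{n-j-1}a_j .
\]
Then $l_n\ge a_n$ and $l_{n+1}=2l_n-a_n$. By the Brjuno condition,
\[
\sum_n\frac{l_n}{N_n}\le2\sum_n\frac{a_n}{N_n}\le\frac\rho2
\]
for large $N_0$. Set $s_0=\rho$ and $s_{n+1}=s_n-l_n/N_n$.

Choose $\varepsilon$ so small that the initial error is at most $e^{-l_0}$. By \eqref{step}, the $n$-th error is at most $e^{-l_n}$ in $\|\cdot\|_{s_n}$. The corrections have total size at most $\Psi_*(N_0)^{-2}$, which is less than $\eta/2$ for large $N_0$. So the iteration stays in the region and converges uniformly to a solution $\mathbf x(c,\kappa)$ of \eqref{system}. This solution is continuous in $(c,\kappa)$, holomorphic in $c$, and real for real $c$.

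\medskip
\noindent\textbf{Proof of Theorem \ref{kam}.}
Since $|\nu(c,\kappa)-\kappa|\le\eta$, for each real $c$ there is $\kappa$ with $\nu(c,\kappa)=1$. Then $u_c=c+v$ is an analytic invariant graph for some parameter $\lambda(c)$, with $\langle u_c\rangle=c$ and $L(u_c)=\log\kappa$.

By Lemma \ref{key}, a solution is determined by its average. So $\kappa$ is unique, every solution is one of the $u_c$, and every minimal set is the graph of one of them. Each $\alpha_0+\lambda(c)$ belongs to $I$. With Lemma \ref{exist} we get $I=\alpha_0+\lambda(\RR)$, which is the first assertion.

The graph $u_c$ fails to be hyperbolic exactly when $\nu(c,1)=1$. Suppose first that the analytic function $\nu(\cdot,1)-1$ is not identically zero. It then has finitely many zeros in $[0,\ell]$, so $E$ is finite by Lemma \ref{ms}. Some graph is hyperbolic and persists, so $I$ has positive length. By \eqref{keyineq} the function $\lambda(c)$ is continuous. Between two graphs with the same parameter it has a local extremum, where $u_c$ is not hyperbolic by Lemma \ref{hyp}(ii). This bounds the number of tori and gives (i).

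Suppose now that $\nu(\cdot,1)\equiv1$. All the exponents vanish, and \eqref{keyineq} gives $|\lambda(c)-\lambda(c')|\le A_1A_2|c-c'|^2$. So $\lambda$ is constant. The map $(\theta,c)\mapsto(\theta,u_c(\theta))$ is analytic, and $|\partial_cu_c-1|\le1/2$ by Cauchy's estimate. It commutes with $D$, by the uniqueness of the solution with a given average. It therefore descends to the conjugacy in (ii).

For the last assertion let $d=2$. Complete $k_0$ to a basis $(m,k_0)$ of $\ZZ^2$, and put $\beta=m\cdot\omega$. For integers $j,l$ we have
\[
|(jm+lk_0)\cdot\omega|\ge q^{-1}\operatorname{dist}(qj\beta,\ZZ).
\]
Hence, if $\Omega$ is not Brjuno, the irrational number $\beta$ is not a Brjuno number.

We use the following theorem of Yoccoz \cite{Yoc}. For such $\beta$ and every $R>0$, there is an analytic circle diffeomorphism with rotation number $\beta$ which is not analytically linearizable, and whose lift $\Phi$ is univalent on $|\operatorname{Im}y|<R$. As $R\to\infty$, univalence forces $\Phi$ to tend to $y+\beta$ uniformly on every fixed strip. So
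\[
f(x)=\frac{\Phi(m\cdot x)-m\cdot x-\beta}{m\cdot\Omega}
\]
is as small as required. We have $m\cdot F_{\alpha_0}(x)=\Phi(m\cdot x)$, and therefore $\alpha_0\in I$.

Suppose that $u$ is an analytic invariant graph for $\lambda=0$. Use $y=m\cdot\theta$ as a coordinate on the identity component of $\Theta$. The map $h(y)=y+(m\cdot\Omega)u(y)$ satisfies $h(y+q\beta)=\Phi^q(h(y))$. Let $H$ be the Denjoy conjugacy, so that $H(y+\beta)=\Phi(H(y))$. Then $H^{-1}\circ h$ commutes with an irrational rotation, so it is a rotation. Hence $H$ is analytic. The zero set of $H'$ is closed and invariant under the rotation by $\beta$, so it is empty. Thus $\Phi$ is analytically linearizable, a contradiction.
\qed

\begin{remark}
We do not claim that the Brjuno condition is necessary when $d\ge3$, or when only a continuous torus is required.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AK} D. V. Anosov and A. B. Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. 23 (1970), 1--35.

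\bibitem{BJ} K. Bjerkl\"ov and T. J\"ager, \emph{Rotation numbers for quasiperiodically forced circle maps: mode-locking vs.\ strict monotonicity}, J. Amer. Math. Soc. 22 (2009), 353--362.

\bibitem{CG} L. Corsi and G. Gentile, \emph{Resonant motions in the presence of degeneracies for quasi-periodically perturbed systems}, arXiv:1202.4264.

\bibitem{DO} A. Delshams and R. Ortega, \emph{A method of reduction for invariant curves of quasiperiodically forced maps}, arXiv:2603.26912.

\bibitem{Fuh} G. Fuhrmann, \emph{Non-smooth saddle-node bifurcations of forced monotone interval maps I: existence of an SNA}, arXiv:1307.0347.

\bibitem{Fur} H. Furstenberg, \emph{Strict ergodicity and transformation of the torus}, Amer. J. Math. 83 (1961), 573--601.

\bibitem{HaL} \`A. Haro and R. de la Llave, \emph{A parameterization method for the computation of invariant tori and their whiskers in quasi-periodic maps: rigorous results}, J. Differential Equations 228 (2006), 530--579.

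\bibitem{HL} X. He and R. de la Llave, \emph{Resonances and phase locking phenomena for foliation preserving torus maps}, arXiv preprint, March 2022.

\bibitem{Her} M. R. Herman, \emph{Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2}, Comment. Math. Helv. 58 (1983), 453--502.

\bibitem{JS} T. J\"ager and J. Stark, \emph{Towards a classification for quasiperiodically forced circle homeomorphisms}, J. London Math. Soc. 73 (2006), 727--744.

\bibitem{Joh} R. A. Johnson, \emph{A linear, almost periodic equation with an almost automorphic solution}, Proc. Amer. Math. Soc. 82 (1981), 199--205.

\bibitem{Kwa} J. Kwapisz, \emph{Poincar\'e rotation number for maps of the real line with almost periodic displacement}, Nonlinearity 13 (2000), 1841--1854.

\bibitem{Mat} J. N. Mather, \emph{Commutators of diffeomorphisms}, Comment. Math. Helv. 49 (1974), 512--528.

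\bibitem{Mos} J. Moser, \emph{Convergent series expansions for quasi-periodic motions}, Math. Ann. 169 (1967), 136--176.

\bibitem{PLV} N. Petrov, R. de la Llave and J. Vano, \emph{Torus maps and the problem of a one-dimensional optical resonator with a quasiperiodically moving wall}, Phys. D 180 (2003), 140--184.

\bibitem{Rus} H. R\"ussmann, \emph{Kleine Nenner I: \"Uber invariante Kurven differenzierbarer Abbildungen eines Kreisringes}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1970), 67--105.

\bibitem{SS} R. Sturman and J. Stark, \emph{Semi-uniform ergodic theorems and applications to forced systems}, Nonlinearity 13 (2000), 113--143.

\bibitem{Yoc} J.-C. Yoccoz, \emph{Analytic linearization of circle diffeomorphisms}, in Dynamical Systems and Small Divisors (Cetraro, 1998), Lecture Notes in Math. 1784, Springer, 2002, 125--173.

\bibitem{Yom} Y. Yomdin, \emph{The geometry of critical and near-critical values of differentiable mappings}, Math. Ann. 264 (1983), 495--515.

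\end{thebibliography}

\end{document}
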